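\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Oc}{\mathcal O}
\newcommand{\eb}{\mathbf e}
\newcommand{\vb}{\mathbf v}
\newcommand{\ii}{\mathrm i}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Ehrhart roots off the canonical line]{Symmetric edge polytopes of complete multipartite graphs with Ehrhart roots off the canonical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higashitani, Kummer and Micha{\l}ek conjectured that every root of the Ehrhart polynomial of the symmetric edge polytope of a complete multipartite graph has real part $-1/2$.
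We show that this fails for almost all complete multipartite graphs.
The proof counts lattice points orthant by orthant, using matchings in bipartite graphs, and compares the result with an inequality that holds whenever all roots have real part $-1/2$.
For the complete graph $K_n$ with $m$ disjoint edges deleted, we prove that the threshold for the conjectured property is of order $\sqrt n$.
Moreover, the limit points of the roots for these graphs form exactly the strip $-1\le \re x\le 0$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\mathcal P\subset\RR^n$ be a polytope with vertices in $\ZZ^n$.
The number of lattice points in $k\mathcal P$ is a polynomial in $k$, the {\em Ehrhart polynomial} of $\mathcal P$.
When $\mathcal P$ is reflexive, the roots of this polynomial are symmetric about the line $\re x=-1/2$, known as the {\em canonical line}.
We call a polynomial a {\em CL-polynomial} if all its roots lie on this line.
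Such Ehrhart polynomials appear in the local Riemann hypothesis of Bump, Choi, Kurlberg and Vaaler \cite{BCKV}, in convex geometry \cite{BHW}, and in Golyshev's hypotheses on Fano varieties \cite{Gol}.

Let $G$ be a connected simple graph on $[n]=\{1,\dots,n\}$.
Its {\em symmetric edge polytope} is
$$
\Ac_G=\operatorname{conv}\{\pm(\eb_p-\eb_q):\{p,q\}\in E(G)\},
$$
where $\eb_1,\dots,\eb_n$ is the standard basis of $\RR^n$.
It is reflexive of dimension $n-1$ in the hyperplane of vectors with coordinate sum zero.
We write $L_G(x)$ for its Ehrhart polynomial.

The study of the roots of $L_G$ began in \cite{MHNOH}.
They can be far from the canonical line, as Ohsugi and Shibata \cite{OS} showed for long odd cycles.
On the other hand, $L_G$ is a CL-polynomial for complete graphs and for the complete bipartite graphs $K_{1,b}$, $K_{2,b}$ and $K_{3,b}$; see \cite{HKM}.
Higashitani, Kummer and Micha{\l}ek proposed the following, together with a refinement on the interlacing of the roots.

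\begin{Conjecture}[{\cite[Conjecture 4.10]{HKM}}]
If $G$ is a complete multipartite graph, then $L_G$ is a CL-polynomial.
\end{Conjecture}

K\"olbl \cite{Kol} confirmed it for several further families with few parts.
To our knowledge, no counterexample was known.
The recent examples of Ferroni \cite{Fer} concern a different conjecture on $\Ac_G$, namely $\gamma$-positivity, and come from series-parallel graphs.

In this paper we disprove the conjecture.
The main result, proved in Section~\ref{sec:diff}, applies to dense graphs in general.

\begin{Theorem}\label{thm:main}
There is an absolute constant $C$ with the following property.
Let $G$ be a connected graph on $[n]$ whose complement has $m\ge1$ edges and maximum degree $\Delta$.
If
$$
m\ \ge\ C\,\Delta^{3/2}\sqrt n\ \frac{\log n}{\log (n/\Delta)},
$$
then $L_G$ is not a CL-polynomial.
\end{Theorem}

It follows that counterexamples are typical.

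\begin{Theorem}\label{thm:almost}
Among the isomorphism classes of complete multipartite graphs on $n$ vertices, the proportion for which $L_G$ is a CL-polynomial tends to $0$ as $n\to\infty$.
\end{Theorem}

Next, for $n\ge3$ and $0\le m\le n/2$, let $G_{n,m}$ be the complete graph $K_n$ with $m$ pairwise disjoint edges deleted.
This is the complete multipartite graph with $m$ parts of size two and $n-2m$ parts of size one.
In Section~\ref{sec:threshold} we show that, for these graphs, Theorem~\ref{thm:main} is best possible up to the constant.

\begin{Theorem}\label{thm:threshold}
There are absolute constants $0<c<C$ such that the following hold.
\begin{itemize}
\item[(a)] If $m\le c\sqrt n$, then $L_{G_{n,m}}$ is a CL-polynomial.
\item[(b)] If $m\ge C\sqrt n$, then $L_{G_{n,m}}$ is not a CL-polynomial.
\end{itemize}
\end{Theorem}

Finally, in Section~\ref{sec:limit} we locate the roots that leave the line.
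The argument does not use Theorem~\ref{thm:main}, so it gives a second disproof of the conjecture.

\begin{Theorem}\label{thm:strip}
For a complex number $x_0$, the following conditions are equivalent{\rm :}
\begin{itemize}
\item[(i)] $x_0$ is a limit of roots of $L_{G_{n,m}}$ along a sequence of pairs $(n,m)$ with $n\to\infty${\rm ;}
\item[(ii)] $-1\le\re x_0\le0$.
\end{itemize}
\end{Theorem}

Our lattice point count is related to an idea of Ohsugi and Tsuchiya \cite{OT1}.
They cut a polytope built from the root system $B_n$ along the coordinate hyperplanes and identified the pieces with edge polytopes.
In the bipartite case this expresses the $h^*$-polynomial through matchings.
In \cite{OT2} they treated $\Ac_G$ in the same way when some vertex of $G$ is adjacent to all others.
Section~\ref{sec:key} gives a similar decomposition for all graphs of diameter at most two.
It shows that the relative difference between $L_G(k)$ and $L_{K_n}(k)$ decays very quickly in $k$ when the complement of $G$ is sparse.
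Lemma~\ref{lem:diff} shows that two CL-polynomials cannot differ in this way, unless the difference is already very small at $k=1$.

We do not decide the conjecture for a fixed number of parts, and in particular not for complete bipartite graphs.
The constants above are effective, but we have not optimized them or determined the smallest counterexample.

\section{A key property of $\Ac_G$ and lattice point counts}\label{sec:key}

In this section we describe the lattice points of $k\Ac_G$ in each orthant and derive the formulas used later.
For $\varepsilon\in\{-1,1\}^n$, put
$$
\Oc_\varepsilon=\{\vb\in\RR^n:\varepsilon_pv_p\ge0\text{ for all }p\in[n]\}.
$$
Let $G_\varepsilon$ be the bipartite graph on $[n]$ formed by the edges $\{p,q\}$ of $G$ with $\varepsilon_p\ne\varepsilon_q$.
A set of vertices is {\em stable} if it contains no edge.
We write $|\vb|=\sum_p|v_p|$.

\begin{Proposition}\label{prop:key}
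Suppose that $G$ has diameter at most two.
Let $k\ge0$ be an integer, and let $\vb\in\ZZ^n\cap\Oc_\varepsilon$ have coordinate sum zero.
Then the following conditions are equivalent{\rm :}
\begin{itemize}
\item[(i)] $\vb\in k\Ac_G${\rm ;}
\item[(ii)] $\sum_{p\in S}|v_p|\le k$ for every stable set $S$ of $G_\varepsilon$.
\end{itemize}
In particular, $\vb\in k\Ac_{K_n}$ if and only if $|\vb|\le2k$.
\end{Proposition}

\begin{proof}
(i) $\Rightarrow$ (ii):
Put $f_p=\varepsilon_p$ for $p\in S$ and $f_p=0$ otherwise.
Since $S$ is stable in $G_\varepsilon$, we have $|f_p-f_q|\le1$ for every edge $\{p,q\}$ of $G$.
Hence $\sum_pf_pv_p\le k$, which is (ii).

(ii) $\Rightarrow$ (i):
Replace each vertex $p$ of $G_\varepsilon$ by $|v_p|$ copies.
The resulting bipartite graph has $j=|\vb|/2$ vertices on each side, and its stable sets have at most $k$ elements.
By K\"onig's theorem it has a matching of size $\nu\ge2j-k$.
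Pair the remaining $j-\nu$ vertices on one side arbitrarily with those on the other.
This writes $\vb$ as a sum of $j$ vectors $\eb_p-\eb_q$, of which $\nu$ come from edges of $G$.
Each of the others is a sum of at most two vectors coming from edges, because the diameter is at most two.
So $\vb$ is a sum of at most $\nu+2(j-\nu)\le k$ points of $\Ac_G$.
Since $\mathbf 0\in\Ac_G$, we obtain (i).

If $G=K_n$, every stable set of $G_\varepsilon$ lies in one of the two sides. This gives the last assertion.
\end{proof}

We first use Proposition~\ref{prop:key} to compare $G$ with the complete graph.

\begin{Proposition}\label{prop:deficit}
Suppose that $G$ has diameter at most two and that its complement has $m\ge1$ edges and maximum degree $\Delta$.
Define $\eta_k\ge0$ by $L_G(k)=(1-\eta_k)L_{K_n}(k)$.
Then $\eta_0=0$, $\eta_1\ge 2m/n^2$, and
$$
\eta_k\ \le\ \frac{8m}{n^2}\;k\cdot k!\,\Bigl(\frac{24\Delta}{n}\Bigr)^{k-1}
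\qquad(1\le k\le n/4).
$$
\end{Proposition}

\begin{proof}
By Proposition~\ref{prop:key}, $L_G(1)=2|E(G)|+1$.
Hence $\eta_1=2m/(n^2-n+1)$.

Let $\vb$ be a lattice point of $k\Ac_{K_n}\setminus k\Ac_G$, and choose $\varepsilon$ with $\vb\in\Oc_\varepsilon$.
There is a stable set $S$ of $G_\varepsilon$, contained in the support of $\vb$, with $\sum_{r\in S}|v_r|\ge k+1$.
The positive entries of $\vb$ sum to at most $k$, and so do the absolute values of the negative entries.
Hence $S$ contains vertices $p,q$ with $v_p>0>v_q$, and they are not adjacent in $G$.
Moreover, each $r\in S$ with $v_r>0$ is a non-neighbor of $q$, and each $r\in S$ with $v_r<0$ is a non-neighbor of $p$.
Therefore
$$
\vb=\eb_p-\eb_q+\vb'+\vb'',
$$
where $\vb'$ is a sum of $k-1$ signed unit vectors from a set of size at most $2\Delta$ determined by $(p,q)$, and where $|\vb''|\le 2k-(k+1)=k-1$.
The number of such $\vb$ is at most
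$$
2m\,(2\Delta)^{k-1}\binom{2n+k-1}{k-1}\le \frac{2m\,(6\Delta n)^{k-1}}{(k-1)!}.
$$
Counting vectors with $k$ entries $1$ and $k$ entries $-1$ gives $L_{K_n}(k)\ge(n/2)^{2k}/k!^2$ for $k\le n/4$.
Dividing these two bounds proves the claim.
\end{proof}

Next we turn to exact formulas.
For a polynomial $W(w)$, let $\Lambda W$ be the polynomial in $x$ defined by
$$
\sum_{k\ge0}(\Lambda W)(k)\,t^k=\frac1{1-t}\,W\Bigl(\frac{1+t}{1-t}\Bigr).
$$
The map $\Lambda$ is linear, and $\Lambda w^d$ is the Ehrhart polynomial of the $d$-dimensional cross polytope.
Put
$$
H_d=L_{K_{d+1}}\quad(d\ge1),\qquad H_0=1,\qquad D_d=\Lambda(w^d-w^{d-2})\quad(d\ge2).
$$
The $h^*$-polynomial of $\Ac_{K_{d+1}}$ is $\sum_j\binom dj^2t^j$ by \cite{ABHPS}.
This equals $(1-t)^dP_d\bigl(\frac{1+t}{1-t}\bigr)$, where $P_d$ is the Legendre polynomial.
Thus $H_d=\Lambda P_d$.
Part (a) below is known (see \cite{HKM}); we include the short proof.

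\begin{Proposition}\label{prop:complete}
Put $h_j(y)=\ii^{-j}H_j\bigl(\frac{\ii y-1}2\bigr)$ for $j\ge0$, where $\ii=\sqrt{-1}$, and put $h_{-1}=0$.
\begin{itemize}
\item[(a)] We have
\begin{equation}\label{eq:rec}
(j+1)^2h_{j+1}=(2j+1)\,y\,h_j-j^2h_{j-1}\qquad(j\ge0).
\end{equation}
Hence the zeros of $h_j$ are real and simple, and they strictly interlace those of $h_{j+1}$.
In particular, $H_d$ is a CL-polynomial.
\item[(b)] The polynomials $H_d(x)$ and $D_d(x)$ are the coefficients of $z^d$ in
$$
(1-z)^{-2x-1}\sum_{r\ge0}\binom xr^2z^{2r}
\qquad\text{and}\qquad
(1+z)^{x+1}(1-z)^{-x},
$$
respectively.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) Applying $2t\frac{\partial}{\partial t}+1$ to the definition of $\Lambda$ gives
$$
(2x+1)\Lambda W=\Lambda\bigl(wW+(w^2-1)W'\bigr).
$$
The Legendre polynomials satisfy
\begin{align*}
(2j+1)wP_j&=(j+1)P_{j+1}+jP_{j-1},\\
(2j+1)(w^2-1)P_j'&=j(j+1)(P_{j+1}-P_{j-1}).
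\end{align*}
Hence $(2j+1)(2x+1)H_j=(j+1)^2H_{j+1}-j^2H_{j-1}$, which is (\ref{eq:rec}).
The assertion on the zeros is standard for three-term recurrences of this form.

(b) Delete the last coordinate of a lattice point of $k\Ac_{K_{d+1}}$.
By Proposition~\ref{prop:key}, $H_d(k)$ counts the vectors in $\ZZ^d$ whose positive part and negative part both have norm at most $k$.
Sorting them by sign pattern gives
$$
H_d(x)=\sum_{j,l}\frac{d!}{j!\,l!\,(d-j-l)!}\binom xj\binom xl .
$$
Put $\zeta=z/(1-z)$. Using $\binom{j+l}j=\sum_r\binom jr\binom lr$, we get
\begin{align*}
\sum_dH_d(x)z^d&=\frac1{1-z}\sum_{j,l}\binom{j+l}j\binom xj\binom xl\zeta^{j+l}\\
&=\frac1{1-z}\sum_r\binom xr^2\zeta^{2r}(1+\zeta)^{2x-2r}.
\end{align*}
This is the first series.
The cross polytopes satisfy $\sum_d(\Lambda w^d)z^d=(1+z)^x(1-z)^{-x-1}$, and multiplying by $1-z^2$ gives the second.
\end{proof}

\begin{Proposition}\label{prop:matching}
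Let $d=n-1\ge2$. Then
$$
L_{G_{n,m}}=H_d-\frac m2\,D_d .
$$
\end{Proposition}

\begin{proof}
Let $G=G_{n,m}$, which has diameter at most two.
A stable set of $G_\varepsilon$ that meets both sides is one of the deleted edges.
By Proposition~\ref{prop:key}, a lattice point $\vb\in k\Ac_{K_n}$ lies outside $k\Ac_G$ if and only if
$$
v_p>0>v_q\quad\text{and}\quad v_p-v_q\ge k+1
$$
for one of the $2m$ ordered pairs $(p,q)$ that form a deleted edge.
This pair is unique, since $|\vb|\le2k$.

Fix $(p,q)$ and the vector $\mathbf u\in\ZZ^{n-2}$ of the other coordinates.
Then $\vb$ is determined by the integer $j=|\vb|/2$.
The conditions on $j$ are $j\le k$ and $2j-|\mathbf u|\ge k+1$, and these force $v_p>0>v_q$.
So there are $\max\{0,\lfloor(k+1-|\mathbf u|)/2\rfloor\}$ choices.
The generating function of this number in $k$ is $t^{|\mathbf u|+1}/((1-t)(1-t^2))$.
With $w=\frac{1+t}{1-t}$, the sum over $\mathbf u$ is
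$$
\frac1{1-t}\cdot\frac t{1-t^2}\,w^{d-1}=\frac1{1-t}\cdot\frac{w^d-w^{d-2}}4 .
$$
Thus each of the $2m$ pairs removes $D_d(k)/4$ points.
\end{proof}

\begin{Example}
Proposition~\ref{prop:matching} says that each deleted edge lowers the $h^*$-polynomial by $2t(1+t)^{d-2}$.
For the $4$-cycle $G_{4,2}$ we obtain
$$
1+9t+9t^2+t^3-4t(1+t)=1+5t+5t^2+t^3 .
$$
\end{Example}

\begin{Remark}
If $2m<n$, then some vertex of $G_{n,m}$ is adjacent to all others, and the formula can also be read off from \cite[Proposition 3.4]{OT1} and \cite{OT2}.
By those results, the $k$-th $\gamma$-coefficient counts the ordered pairs of disjoint $k$-sets of the other vertices that are joined by a perfect matching.
Deleting disjoint edges changes this number only for $k=1$.
\end{Remark}

\section{Finite differences and roots off the canonical line}\label{sec:diff}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:almost}.
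Here and in Section~\ref{sec:threshold}, the constants implied by $O(\cdot)$ are absolute.
For a polynomial $L$ that is positive on the nonnegative integers, put
$$
\delta_M(L)=\sum_{k=0}^M(-1)^k\binom Mk\log L(k).
$$
The following necessary condition involves neither the degree of $L$ nor its values at non-integers.

\begin{Lemma}\label{lem:diff}
Let $L$ be a real CL-polynomial with $L(0)=1$. Then, for every integer $M\ge10$,
$$
|\delta_M(L)|=O\Bigl(\frac{\log L(1)}{\sqrt M\,\log M}\Bigr).
$$
\end{Lemma}

\begin{proof}
Let $-\frac12+\ii y_j$ be the roots of $L$, listed with multiplicity.
Then $\log L(k)$ differs from $\sum_j\log|k+\frac12-\ii y_j|$ by a constant.
For $\re a>0$ and $\re b>0$, Frullani's formula reads $\log b-\log a=\int_0^\infty(e^{-at}-e^{-bt})\,dt/t$.
Taking real parts, we obtain
\begin{equation}\label{eq:frullani}
\delta_M(L)=-\sum_j\int_0^\infty\varphi(t)\cos(y_jt)\,dt,
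\qquad
\varphi(t)=\frac{e^{-t/2}(1-e^{-t})^M}{t}.
\end{equation}
Since $\varphi(0)=\varphi'(0)=0$, two integrations by parts give
\begin{equation}\label{eq:parts}
\Bigl|\int_0^\infty\varphi(t)\cos(yt)\,dt\Bigr|\le\frac{I}{1+y^2},
\qquad I=\int_0^\infty(|\varphi|+|\varphi''|)\,dt .
\end{equation}

To estimate $I$, put $q=1-e^{-t}$ and $u=Me^{-t}$.
The function $e^{-t/2}q^M$ and its first two derivatives are bounded in absolute value by $e^{-t/2}(1+u)^2q^{M-2}$.
We also have $q^3/t^l\le2/(1+t)$ for $l=1,2,3$, as well as $q^{M-5}\le e^{-u/2}$ and $e^{-t/2}=\sqrt{u/M}$.
Hence
$$
I=O\Bigl(\frac1{\sqrt M}\int_0^\infty\frac{\sqrt u\,(1+u)^2e^{-u/2}}{1+t}\,dt\Bigr).
$$
Note that $dt=-du/u$.
The range $t\ge\frac12\log M$ contributes $O(1/\log M)$ to the last integral.
In the remaining range we have $u>\sqrt M$, and the contribution is $O(e^{-\sqrt M/4})$.
Thus $I=O(1/(\sqrt M\log M))$.

Finally, the inequality $\log(a/b)\ge(a-b)/a$ for $a,b>0$ gives
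$$
\log L(1)=\frac12\sum_j\log\frac{\frac94+y_j^2}{\frac14+y_j^2}\ \ge\ \frac49\sum_j\frac1{1+y_j^2}.
$$
The lemma now follows from (\ref{eq:frullani}) and (\ref{eq:parts}).
\end{proof}

We apply the lemma with $M$ a small multiple of $n/\Delta$.
For this choice, the term $k=1$ dominates the difference $\delta_M(L_G)-\delta_M(L_{K_n})$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $m\le n\Delta/2$, the hypothesis implies $n/\Delta\ge4C^2$.
Taking $C\ge1000$, we have $n/\Delta\ge2000^2$.
In particular $\Delta<n/2$, so $G$ has diameter at most two.
Put $M=\lfloor n/(1000\Delta)\rfloor$ and $\theta=24\Delta M/n$. Then
$$
10\le M\le \frac n4,\qquad M\ge\frac n{2000\Delta}\ge\sqrt{\frac n\Delta},\qquad\theta\le0.024 .
$$
By Proposition~\ref{prop:deficit},
$$
\binom Mk\eta_k\le\frac{8mM}{n^2}\,k\,\theta^{k-1}\qquad(1\le k\le M).
$$
Since $mM/n^2\le1/2000$, this shows that $\eta_k\le1/2$.
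Hence $\eta_k\le-\log(1-\eta_k)\le2\eta_k$.
Moreover, $\sum_{k\ge2}k\theta^{k-1}=(1-\theta)^{-2}-1<1/16$. Therefore
\begin{align*}
\delta_M(L_G)-\delta_M(L_{K_n})
&=\sum_{k=1}^M(-1)^k\binom Mk\log(1-\eta_k)\\
&\ge M\eta_1-2\sum_{k=2}^M\binom Mk\eta_k
\ \ge\ \frac{2mM}{n^2}-\frac{mM}{n^2}=\frac{mM}{n^2}.
\end{align*}

Suppose that $L_G$ is a CL-polynomial.
By Proposition~\ref{prop:complete}\,(a), so is $L_{K_n}$, and $L_G(1)\le L_{K_n}(1)\le n^2$.
Applying Lemma~\ref{lem:diff} to both polynomials, we get
$$
m=O\Bigl(\frac{n^2\log n}{M^{3/2}\log M}\Bigr)
=O\Bigl(\Delta^{3/2}\sqrt n\,\frac{\log n}{\log(n/\Delta)}\Bigr).
$$
This contradicts the hypothesis when $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
The isomorphism classes correspond to the partitions $n=a_1+\dots+a_r$ with $r\ge2$.
By a theorem of Erd\H os and Lehner \cite{EL}, all but a vanishing proportion of the partitions of $n$ have $(1+o(1))\frac{\sqrt{6n}}{2\pi}\log n$ parts.
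By conjugation, the same estimate holds for the largest part.
We may therefore assume that $r$ and $\Delta$ are at most $\sqrt n\log n$.
For large $n$,
$$
m=\frac12\Bigl(\sum_ja_j^2-n\Bigr)\ge\frac12\Bigl(\frac{n^2}r-n\Bigr)\ge\frac{n^{3/2}}{3\log n}.
$$
The bound required in Theorem~\ref{thm:main} is only $O(n^{5/4}(\log n)^{3/2})$, so that theorem applies.
\end{proof}

\begin{Example}
Let $G$ have $r$ parts of the same size $a\ge2$.
Then $\Delta=a-1$, $m=n\Delta/2$ and $n/\Delta>r$.
So $L_G$ is not a CL-polynomial as soon as $\sqrt r\log r\ge2C\log n$.
In particular, $K_{2,2,\dots,2}$ is a counterexample whenever the number of parts is large enough.
\end{Example}

\section{The threshold for deleting a matching}\label{sec:threshold}

In this section we prove Theorem~\ref{thm:threshold}.
As in \cite{HKM}, we obtain roots on the line from sign changes.
We need to show that $D_d$ is much smaller than $H_d$ at the roots of $H_{d-1}$.

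For real $y$, put
$$
T_N=\sum_{j=0}^N\kappa_j\,h_j(y)^2,\qquad \kappa_j=\frac{(j+1)^4}{2j+3}-\frac{j^4}{2j-1}.
$$
Then $\kappa_0=1/3$, and for $j\ge1$ we have
$$
\kappa_j=\frac{4j^4+8j^3+2j^2-2j-1}{4j^2+4j-3}\ge j^2 .
$$
In particular, $\kappa_j\ge(j+1)^2/4$ for all $j\ge0$.
Multiply (\ref{eq:rec}) by $(j+1)^2h_{j+1}-j^2h_{j-1}$ to get
$$
y\bigl((j+1)^2h_jh_{j+1}-j^2h_{j-1}h_j\bigr)=\frac{(j+1)^4h_{j+1}^2-j^4h_{j-1}^2}{2j+1}.
$$
Summing over $0\le j\le N$ gives
\begin{equation}\label{eq:turan}
T_N=\frac{(N+1)^4}{2N+1}\,h_{N+1}^2+\frac{(N+1)^4}{2N+3}\,h_N^2-(N+1)^2\,y\,h_Nh_{N+1}.
\end{equation}
Identities of this type are due to Dombrowski; see \cite{DN}.

\begin{Lemma}\label{lem:growth}
For all real $y$ and all $0\le N\le d$, we have
$$
T_N=O\Bigl(\frac{N+1}{d+1}\,T_d\Bigr).
$$
\end{Lemma}

\begin{proof}
Since $T_N$ is even in $y$, we may assume $y\ge0$.
Let $j\ge1$.
If $y\ge j+1$, then (\ref{eq:rec}) shows by induction that $0<h_0\le h_1\le\dots\le h_{j+1}$, so that $yh_jh_{j+1}\ge0$.
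Put $\theta_j=0$ in this case, and $\theta_j=y/j$ otherwise.
By (\ref{eq:turan}),
$$
T_{j-1}\le T_j\le\frac{j^3}2\Bigl(1+\frac1j\Bigr)^4(1+\theta_j)\,(h_j^2+h_{j+1}^2).
$$
We also have $j^2(h_j^2+h_{j+1}^2)\le T_{j+1}-T_{j-1}$. Hence
$$
\log\frac{T_{j+1}}{T_{j-1}}\ge\log\Bigl(1+\frac2j\Bigl(1+\frac1j\Bigr)^{-4}(1+\theta_j)^{-1}\Bigr)
\ge\frac2j-\frac{10}{j^2}-\frac{2\theta_j}j .
$$
Let $j_0$ be the least positive integer with $y<j_0+1$. Then
$$
\sum_{j\ge1}\frac{\theta_j}j=y\sum_{j\ge j_0}\frac1{j^2}\le(j_0+1)\,\frac2{j_0}\le4 .
$$
Now sum the previous inequality over $j=N+1,N+3,\dots$ with $j\le d-1$.
As $T_j$ is nondecreasing in $j$, we obtain $\log(T_d/T_N)\ge\log\frac{d+1}{N+1}-O(1)$.
\end{proof}

\begin{Lemma}\label{lem:small}
Let $d\ge2$, and let $y$ be a zero of $h_{d-1}$. Then
$$
\Bigl|D_d\Bigl(\frac{\ii y-1}2\Bigr)\Bigr|=O\bigl(d^{-1/2}\,|h_d(y)|\bigr).
$$
\end{Lemma}

\begin{proof}
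We use the classical expansion
$$
w^d=\sum_j\pi_jP_j(w),\qquad\pi_j=\frac{(2j+1)\,d!}{(d-j)!!\,(d+j+1)!!},
$$
where $0\le j\le d$ and $j\equiv d\pmod2$.
Subtracting the expansion of $w^{d-2}$ and applying $\Lambda$ gives
\begin{equation}\label{eq:expansion}
D_d=\sum_jc_jH_j,\qquad c_j=\frac{j(j+1)-2d}{d(d-1)}\,\pi_j .
\end{equation}
The number $\pi_j/(2j+1)$ is at most $1/d$ for $j\in\{0,1\}$.
When $j\le d-2$ is replaced by $j+2$, it is multiplied by
$$
\frac{d-j}{d+j+3}\le\exp\Bigl(-\frac{(j+2)^2-j^2}{6d}\Bigr).
$$
Hence $\pi_j=O((j+1)d^{-1}e^{-j^2/(6d)})$, and therefore
$$
|c_j|=O\bigl((j+1)\,d^{-2}e^{-j^2/(8d)}\bigr).
$$

Since $h_{d-1}(y)=0$, equation (\ref{eq:turan}) gives $T_{d-1}=d^4h_d^2/(2d-1)$.
Thus $T_d=O(d^3h_d^2)$, and Lemma~\ref{lem:growth} shows that
$$
\sum_{j=0}^N(j+1)^2h_j^2\le4T_N=O\bigl((N+1)\,d^2h_d^2\bigr)\qquad(0\le N\le d).
$$
Split the indices $j\le d$ into blocks $l\sqrt d\le j<(l+1)\sqrt d$ with $l\ge0$.
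By the Cauchy--Schwarz inequality, the sum of $(j+1)|h_j|$ over the $l$-th block is $O(\sqrt{l+1}\,d^{3/2}|h_d|)$.
Consequently,
$$
\sum_j|c_j|\,|h_j|=O\Bigl(d^{-1/2}|h_d|\sum_{l\ge0}\sqrt{l+1}\,e^{-l^2/8}\Bigr)=O(d^{-1/2}|h_d|).
$$
Together with (\ref{eq:expansion}), this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Part (b) is Theorem~\ref{thm:main} with $\Delta=1$.

For (a), let $d=n-1$ and put
$$
\ell(y)=\ii^{-d}L_{G_{n,m}}\Bigl(\frac{\ii y-1}2\Bigr).
$$
By Proposition~\ref{prop:matching} and (\ref{eq:expansion}), $\ell$ is a real polynomial.
It has degree $d$ and positive leading coefficient, because $L_{G_{n,m}}$ does.
Let $y_1>\dots>y_{d-1}$ be the zeros of $h_{d-1}$.
By interlacing, $(-1)^\nu h_d(y_\nu)>0$ for every $\nu$.
If $c$ is small enough and $m\le c\sqrt n$, then Proposition~\ref{prop:matching} and Lemma~\ref{lem:small} give
$$
|\ell(y_\nu)-h_d(y_\nu)|<|h_d(y_\nu)| .
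$$
Hence $(-1)^\nu\ell(y_\nu)>0$ for every $\nu$.
So $\ell$ has a zero in each of the $d$ open intervals into which $y_1,\dots,y_{d-1}$ divide $\RR$.
Thus all roots of $L_{G_{n,m}}$ lie on the canonical line.
\end{proof}

\section{Limit points of the roots}\label{sec:limit}

In this section we prove Theorem~\ref{thm:strip}.
The two terms in Proposition~\ref{prop:matching} grow like different powers of $d$, and roots accumulate where they have the same size.
This mechanism is familiar from the work of Beraha, Kahane and Weiss \cite{BKW} and of Sokal \cite{Sok}.

\begin{Lemma}\label{lem:asym}
As $d\to\infty$, uniformly on compact subsets of the half-plane $\re x>-1/2$, we have
$$
H_d(x)=d^{2x}\Bigl(\frac1{\Gamma(x+1)^2}+o(1)\Bigr),\qquad
D_d(x)=2^{x+1}d^{x-1}\Bigl(\frac1{\Gamma(x)}+o(1)\Bigr).
$$
\end{Lemma}

\begin{proof}
Put $\sigma=\re x$. All estimates below are locally uniform.
Recall that the coefficient $b_j$ of $z^j$ in $(1-z)^{-\beta}$ is $j^{\beta-1}(1/\Gamma(\beta)+o(1))$.
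Both series in Proposition~\ref{prop:complete}\,(b) have the form $A(z)(1-z)^{-\beta}$, where $A(z)=\sum_ra_rz^r$ and $a_r=O((r+1)^{-\lambda})$ for some $\lambda>1$.
For $H_d$ we have
$$
\beta=2x+1,\qquad\lambda=2\sigma+2,\qquad A(1)=\frac{\Gamma(2x+1)}{\Gamma(x+1)^2},
$$
by Gauss's hypergeometric theorem. For $D_d$ we have
$$
\beta=x,\qquad\lambda=\sigma+2,\qquad A(1)=2^{x+1}.
$$
Consider the sum $\sum_ra_rb_{d-r}$.
By dominated convergence, the terms with $r\le d/2$ contribute $d^{\beta-1}(A(1)/\Gamma(\beta)+o(1))$.
The other terms contribute $O(d^{-\lambda+\max\{\re\beta,0\}}\log d)$.
Since $\sigma>-1/2$, this is $o(d^{\re\beta-1})$ in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
Let $d=n-1$ and $g(x)=2^xx\,\Gamma(x+1)$.
By Proposition~\ref{prop:matching} and Lemma~\ref{lem:asym},
\begin{equation}\label{eq:two}
\Gamma(x+1)^2\,d^{-2x}L_{G_{n,m}}(x)=1+o(1)-m\,d^{-x-1}\bigl(g(x)+o(1)\bigr)
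\end{equation}
locally uniformly for $\re x>-1/2$, where the error terms do not depend on $m$.
The roots are invariant under $x\mapsto-1-x$, so it suffices to consider $\re x_0\ge-1/2$.

(i) $\Rightarrow$ (ii):
Suppose that $\re x_0>0$.
Since $m\le d$, the right-hand side of (\ref{eq:two}) tends to $1$ uniformly near $x_0$.
Hence $x_0$ is not a limit of roots.

(ii) $\Rightarrow$ (i):
The set of points satisfying (i) is closed.
We may therefore assume that $\sigma=\re x_0$ lies in $(-1/2,0)$, so that $g(x_0)\ne0$.
Put $m=\lfloor d^{1+\sigma}\rfloor$, which is at most $n/2$ for large $n$.
The solutions of $m\,d^{-\xi-1}g(x_0)=1$ are
$$
\xi=-1+\frac{\log m+\log g(x_0)+2\pi\ii\nu}{\log d}\qquad(\nu\in\ZZ).
$$
Thus there is a solution $\xi_d=x_0+O(1/\log d)$.
Substitute $x=\xi_d+\zeta/\log d$ in (\ref{eq:two}).
The right-hand side converges to $1-e^{-\zeta}$, locally uniformly in $\zeta$.
By Hurwitz's theorem, $L_{G_{n,m}}$ has a root $\xi_d+o(1/\log d)$ for all large $n$.
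These roots converge to $x_0$.
\end{proof}

\begin{Remark}
For $-1/2<\sigma<0$ and $m=\lfloor(n-1)^{1+\sigma}\rfloor$, the proof shows that every point of the line $\re x=\sigma$ is a limit of roots.
In particular, the number of roots off the canonical line is unbounded.
We do not know whether the roots of $L_G$ lie in the strip $-1<\re x<0$ for every complete multipartite graph $G$.
By Theorem~\ref{thm:strip}, no narrower strip is possible.
\end{Remark}

\end{document}
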